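\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarkx}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{\mathsf d}
\newcommand{\CDc}{\mathrm{CD}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\lip}{\operatorname{lip}}

\title{Buser's Inequality in Negative Effective Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

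\begin{abstract}
Let $(X,\dd,\mm)$ satisfy the curvature-dimension condition
$\CDc(-\kappa,N)$ with $N<0$.
We prove Buser's inequality
\[
 \lambda_1\le\max\{10h^2,\,7\sqrt\kappa\,h\}
\]
when the measure is finite, together with its analogue for every eigenvalue
and for infinite measure.
The space need not be smooth, Hilbertian, or non-branching.
This settles a problem left open by De Luca, De Ponti, Mondino, and
Tomasiello.
On weighted manifolds the inequality extends to all $N<1$ and fails at $N=1$.
As applications, we bound the Kaluza--Klein graviton masses of a warped
compactification without any bound on the warping, and we derive Gaussian
isoperimetry from the logarithmic Sobolev inequality on non-Hilbertian spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a complete Riemannian manifold, $n\ge2$, with a smooth
measure $\mm=e^{-\psi}dV_g$, and suppose that, for some $\kappa\ge0$ and
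$N\ne n$,
\begin{equation}\label{eq:ricN}
 \Ric_N:=\Ric_g+\operatorname{Hess}\psi-\frac{d\psi\otimes d\psi}{N-n}
 \ge-\kappa g.
\end{equation}
This condition becomes weaker as $N$ increases from $n$ to $\infty$, and
weaker still as $N$ continues from $-\infty$ towards $n$.
When $\mm$ is finite, the spectral gap and the Cheeger constant always satisfy
$\lambda_1\ge h^2/4$.
Buser~\cite{Bus82} proved a reverse inequality under a lower Ricci bound, and
Ledoux~\cite{Led94,Led04} obtained the dimension-free form
\begin{equation}\label{eq:classical}
 \lambda_1\le C\max\{h^2,\sqrt\kappa\,h\}
\end{equation}
by a semigroup argument that works for $N=\infty$.
De Ponti and Mondino~\cite{DM21} sharpened this argument and extended it to
$\RCD(K,\infty)$ spaces.
For higher eigenvalues under $\Ric_\infty\ge0$, see Funano and
Shioya~\cite{FS13}, Funano~\cite{Fun13}, and Liu~\cite{Liu14}; the last paper
proves $\lambda_k\le Ck^2\lambda_1$.

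Negative values of $N$ have been studied by Ohta~\cite{Oht16}, who defined
the condition $\CDc(K,N)$ with $N<0$ for metric measure spaces, and by
E.~Milman~\cite{Mil17} and Klartag~\cite{Kla17}, who established
Heintze--Karcher inequalities and needle decompositions on smooth manifolds
for $N<1$.
They also arise in gravity.
De Luca, De Ponti, Mondino, and Tomasiello~\cite{DDMT23a} observed that, under
a natural energy condition, the internal space of a warped compactification to
$d$ dimensions satisfies \eqref{eq:ricN} with $N=2-d$, where $\kappa$ is given
by the cosmological constant alone.
This allowed them to remove the gradient of the warp factor from lower bounds
on the spectrum.
The corresponding upper bound is Buser's inequality for $N<0$, which they left
open \cite[Section~1.2]{DDMT23a}.
We prove it here for all $\CDc(K,N)$ spaces with $N<0$.

The semigroup proof of \eqref{eq:classical} rests on the Bakry--\'Emery
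gradient estimate, which is equivalent to a lower bound for $\Ric_\infty$.
No such bound follows from \eqref{eq:ricN} when $N<0$.
For example, the density $(\varepsilon^2+x^2)^{(N-1)/2}$ on $\R$ has
$\Ric_N\ge0$, while the minimum of $\Ric_\infty$ is
$-(1-N)/(8\varepsilon^2)$.
We replace the heat flow by a matching problem.
The curvature condition limits the mass that can be carried a short distance
across the boundary of a set, and duality turns this limit into a wide collar
of small measure.

We first fix the notation.
A metric measure space $(X,\dd,\mm)$ is a complete separable metric space with
a Borel measure that is finite on bounded sets.
Write $|Df|$ for the minimal weak upper gradient of $f\in W^{1,2}(X)$ and
$\lip f$ for the local Lipschitz constant.
For $k\ge0$, set
\begin{equation*}
 \lambda_k:=\inf_{\substack{V\subset W^{1,2}(X)\\ \dim V=k+1}}\
 \sup_{0\ne f\in V}\frac{\int|Df|^2\,d\mm}{\int f^2\,d\mm}.
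\end{equation*}
If $W^{1,2}(X)$ is a Hilbert space, these are the min--max values of the
Laplacian.
The perimeter $\Per(E)$ of a Borel set of finite measure is the infimum of
$\liminf_j\int\lip f_j\,d\mm$ over Lipschitz functions $f_j\to\chi_E$ in
$L^1(\mm)$.
The multi-way Cheeger constants are
\begin{equation*}
 h_k:=\inf_{E_0,\dots,E_k}\ \max_i\frac{\Per(E_i)}{\mm(E_i)},
\end{equation*}
where the $E_i$ are disjoint Borel sets of positive finite measure.
The Cheeger constant $h$ is the infimum of $\Per(E)/\mm(E)$ over sets of
positive finite measure with $\mm(E)\le\mm(X)/2$.
Thus $h=h_1$ if $\mm(X)<\infty$, and $h=h_0$ otherwise.
Finally, put $A^s:=\{x:\dd(x,A)<s\}$, and let $L(z):=z/\sin z$ on $[0,\pi)$,
with $L(0)=1$.

\subsection{Main results}

The first result is Buser's inequality at every level of the spectrum.
Its constants depend on neither $N$ nor $k$.

\begin{theorem}\label{thm:buser}
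Let $(X,\dd,\mm)$ satisfy $\CDc(-\kappa,N)$ with $\kappa\ge0$ and $N<0$.
Then
\begin{equation}\label{eq:buser-k}
 \lambda_k\le\max\{100h_k^2,\ 35\sqrt\kappa\,h_k\}
 \qquad(k\ge0).
\end{equation}
If $\mm(X)<\infty$, then moreover
\begin{equation}\label{eq:buser-1}
 \lambda_1\le\max\{10h^2,\ 7\sqrt\kappa\,h\}.
\end{equation}
\end{theorem}

The second result controls all eigenvalues by the ordinary Cheeger constant.

\begin{theorem}\label{thm:tower}
Let $(X,\dd,\mm)$ satisfy $\CDc(-\kappa,N)$ with $\kappa\ge0$ and $N<0$, and
assume $h>0$.
Then
\begin{equation}\label{eq:tower}
 \sqrt{\lambda_k}\le(2k+1)\max\{10h,\ 7\sqrt\kappa\}
 \qquad(k\ge0).
\end{equation}
\end{theorem}

The circle shows that the linear growth in $k$ cannot be improved.
We do not claim that the numerical constants above are optimal.
Both theorems follow from a geometric statement whose constant is optimal when
$\kappa=0$.

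\begin{theorem}\label{thm:collar}
Let $(X,\dd,\mm)$ satisfy $\CDc(-\kappa,N)$ with $\kappa\ge0$ and $N<0$.
Let $E$ be a Borel set of finite measure, let $p>\Per(E)$, and let $s>0$
satisfy $\sqrt{3\kappa}\,s<\pi$.
Then there is a bounded Borel set $A\subset E$ such that
\begin{equation}\label{eq:collar-main}
 \mm(E\setminus A)+\mm(A^s\setminus E)\le L(\sqrt{3\kappa}\,s)\,s\,p.
\end{equation}
\end{theorem}

\begin{remarkx}
For $X=[0,1]$, $E=[0,1/2]$, and $s<1/2$, the left-hand side of
\eqref{eq:collar-main} is at least $s=s\Per(E)$ for every $A\subset E$.
The three theorems also hold, with $\kappa=0$, on every locally compact
$\CDc(0,\infty)$ space.
\end{remarkx}

On smooth manifolds we determine the full range of effective dimensions in
which \eqref{eq:classical} is valid.

\begin{theorem}\label{thm:range}
If \eqref{eq:ricN} holds with $N<1$, then the conclusions of
Theorems~\ref{thm:buser} and~\ref{thm:tower} hold on $(M,g,\mm)$, with the
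same constants when $N\le0$ and with constants depending only on $N$ when
$0<N<1$.
On the other hand, if $n\ge3$ and $1\le N<n$, then for every $\varepsilon>0$
there is a closed weighted $n$-manifold with
\begin{equation}\label{eq:counter}
 \Ric_N\ge-\varepsilon g,\qquad h\le\varepsilon,\qquad\lambda_1\ge\tfrac12.
\end{equation}
\end{theorem}

\subsection{Applications}

The first application concerns a solution
$e^{2\mathcal A}(ds_d^2+ds_n^2)$ of the Einstein equations in $d+n$
dimensions, $d\ge3$.
Here $ds_d^2$ is maximally symmetric with Ricci tensor $\Lambda\,ds_d^2$, and
$\mathcal A$ is a function on the internal space.
The squared masses of the spin-two Kaluza--Klein fields form the spectrum of
the Laplacian of $ds_n^2$ for the measure $\mm=e^{(d+n-2)\mathcal A}dV$; see
\cite{BE11,DDMT21}.
Put $m_k:=\sqrt{\lambda_k}$.
Let $m_*:=m_1$ if $\mm$ is finite, and $m_*:=m_0$ otherwise.

\begin{corollary}\label{cor:KK}
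Suppose that the internal space is smooth and complete and that the reduced
energy condition of \cite{DT21} holds, or else that the internal space is a
$\CDc(\Lambda,2-d)$ metric measure space.
Put $\kappa:=\max\{-\Lambda,0\}$.
Then $m_k^2\le\max\{100h_k^2,35\sqrt\kappa\,h_k\}$ for all $k$.
If $m_*>0$, then
\begin{equation}\label{eq:KK}
 m_k\le(2k+1)\max\{20m_*,\ 7\sqrt\kappa\}
 \qquad(k\ge0).
\end{equation}
\end{corollary}

The spin-two conjecture of Klaewer, L\"ust, and Palti~\cite{KLP19} predicts
that a light massive graviton is accompanied by a whole tower of light states.
Inequality \eqref{eq:KK} confirms this prediction for the compactifications
above whenever $m_*\gtrsim\sqrt{|\Lambda|}$, which is the regime singled out
in \cite[Section~4.2.1]{DDMT21}.
The upper bounds of this kind in \cite{DT21,DDMT21,DDMT23b} use a lower bound
for $\Ric_\infty$ and therefore deteriorate with $\sup|d\mathcal A|$.
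For unwarped Ricci-flat internal spaces with nonnegative Lichnerowicz
Laplacian, Bonifacio and Hinterbichler~\cite{BH19} proved
$m_{k+1}\le2m_k$ for $k\ge1$.
The synthetic hypothesis matters in string theory, because the class of spaces
with $N<0$ accommodates D-brane singularities \cite{DDMT23a}.
It does not accommodate O-planes, and we make no claim about them.

The second application extends a theorem of Ledoux~\cite{Led94}.

\begin{corollary}\label{cor:gauss}
Let $(X,\dd,\mm)$ be a $\CDc(0,N)$ space with $N<0$, or a locally compact
$\CDc(0,\infty)$ space, with $\mm(X)=1$.
Suppose that $\operatorname{Ent}_\mm(f^2)\le(2/\varrho)\int|Df|^2\,d\mm$ for
all bounded Lipschitz functions $f$.
Then
\begin{equation}\label{eq:gauss}
 \Per(E)\ge\frac{\sqrt\varrho}4\,v\sqrt{\log\frac1v}
 \qquad\text{whenever }0<v:=\mm(E)\le\tfrac12.
\end{equation}
\end{corollary}

By \cite[Theorem~30.21]{Vil09}, this applies with $\varrho=K$ to every locally
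compact $\CDc(K,\infty)$ probability space with $K>0$.
On $\RCD(K,\infty)$ spaces the sharp Gaussian inequality is known
\cite{AM16}.

The proofs use curvature only through a bound on the density of Wasserstein
geodesics.
Rajala~\cite{Raj12} used such bounds to prove local Poincar\'e inequalities,
and Gigli and Nobili~\cite{GN22} studied them as a property in their own
right.
Inequalities between transport cost and perimeter have been obtained by
localization in finite positive dimension; see Cavalletti and
Farinelli~\cite{CF21}.
We apply the density bound to the solution of a partial transport problem of
the type considered by Caffarelli and McCann~\cite{CM10}, and then use the
max-flow min-cut theorem.
To treat several sets at once, we borrow the uncrossing of cuts from
combinatorial optimization; see Svitkina and Tardos~\cite{ST04}.

Section~\ref{sec:interpolation} proves the density bounds, and
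Section~\ref{sec:collar} constructs the collar.
Section~\ref{sec:eigenvalues} contains the eigenvalue estimates and the
examples for $N\ge1$.
The applications are proved in Sections~\ref{sec:KK} and~\ref{sec:gauss}.

\section{Density bounds along Wasserstein geodesics}\label{sec:interpolation}

Throughout, optimal couplings and Wasserstein geodesics refer to the cost
$\dd^2$.
We isolate the property that is used in the later sections.

\begin{definition}\label{def:I}
Let $\kappa\ge0$ and $c\ge1$.
We say that $(X,\dd,\mm)$ has property $\mathrm I(\kappa,c)$ if the following
holds.
Let $\mu_0,\mu_1\le B\mm$ be probability measures with bounded support, and
suppose that every optimal coupling of $\mu_0$ and $\mu_1$ is concentrated on
$\{\dd\le r\}$, where $\sqrt\kappa\,r<\pi$.
Then some Wasserstein geodesic $(\mu_t)$ from $\mu_0$ to $\mu_1$ satisfies
\begin{equation}\label{eq:I}
 \int_0^1\mu_t\,dt\le c\,L(\sqrt\kappa\,r)\,B\,\mm.
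\end{equation}
\end{definition}

We recall Ohta's definition~\cite{Oht16}.
For $N'<0$, put $q:=-1/N'$ and $\omega:=\sqrt{\kappa/(1-N')}$, and let
\begin{equation*}
 \tau_{N'}^{(t)}(\theta)
 :=t\left(\frac{\sin(t\omega\theta)}{t\sin(\omega\theta)}\right)^{1+q}
 \qquad(0<\omega\theta<\pi).
\end{equation*}
This coefficient is $t$ if $\omega\theta=0$, and $+\infty$ if
$\omega\theta\ge\pi$.
The condition $\CDc(-\kappa,N)$ with $N<0$ requires that any two probability
measures $\mu_i=\rho_i\mm$ with finite second moments admit a geodesic
$(\mu_t)$ and an optimal coupling $\sigma$ such that
\begin{equation}\label{eq:CD}
 \int\rho_t^{1+q}\,d\mm
 \le\int\Bigl[\tau_{N'}^{(1-t)}(\dd(x,y))\rho_0(x)^q
 +\tau_{N'}^{(t)}(\dd(x,y))\rho_1(y)^q\Bigr]d\sigma
\end{equation}
for all $t\in(0,1)$ and all $N'\in[N,0)$.
Here $\rho_t$ is the density of $\mu_t$, and the left-hand side is $+\infty$
if there is no density.

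\begin{lemma}\label{lem:CD}
A $\CDc(-\kappa,N)$ space with $N<0$ has property $\mathrm I(\kappa,1)$.
A locally compact $\CDc(0,\infty)$ space has property $\mathrm I(0,1)$.
\end{lemma}

\begin{proof}
Let $\mu_0,\mu_1,B,r$ be as in Definition~\ref{def:I}, and put
$L_0:=L(\sqrt\kappa\,r)$.
Since $\omega\le\sqrt\kappa$, $\sin(tz)\le tz$, and $L$ is increasing, we have
$\tau_{N'}^{(t)}(\theta)\le tL_0^{1+q}$ for $\theta\le r$.
Hence \eqref{eq:CD} shows that $\mu_t$ has a density and that
\begin{equation*}
 \int\rho_t^q\,d\mu_t\le L_0^{1+q}B^q.
\end{equation*}
Take $q$-th roots and let $N'\uparrow0$, so that $q\to\infty$.
This gives $\rho_t\le L_0B$, and \eqref{eq:I} follows.

For the second assertion we use Rajala's theorem~\cite{Raj12}: in a locally
compact $\CDc(0,\infty)$ space, two probability measures
$\mu_0,\mu_1\le B\mm$ with bounded support are joined by a geodesic with
$\mu_t\le B\mm$ for all $t$.
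\end{proof}

For $0<N<1$, the pointwise bound that we obtain blows up at $t=0$ and $t=1$,
but it remains integrable in time.
This is the reason for the average in \eqref{eq:I}.

\begin{lemma}\label{lem:smooth}
If \eqref{eq:ricN} holds with $0\le N<1$, then $(M,g,\mm)$ has property
$\mathrm I\bigl(\kappa/(1-N),\,2^N/(1-N)\bigr)$.
\end{lemma}

\begin{proof}
We use the Jacobian description of optimal transport from \cite{CMS01}, and
the usual separation of the direction of motion \cite[Chapter~14]{Vil09}.
The geodesic is $\mu_t=(T_t)_\#\mu_0=\rho_t\mm$, and for $\mu_0$-almost every
$x$ the curve $\gamma(t)=T_t(x)$ is a geodesic of length $\ell\le r$.
In a parallel orthonormal frame with $\gamma'=\ell e_1$, the differential of
$T_t$ is a nonsingular Jacobi matrix $\mathcal J(t)$.
The matrix $U:=\mathcal J'\mathcal J^{-1}$ is symmetric and satisfies
$U'+U^2+R=0$, where $R_{11}=0$ and
$\operatorname{tr}R=\Ric_g(\gamma',\gamma')$.
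For each $t\in[0,1]$, we have $\mu_0$-almost everywhere
\begin{equation}\label{eq:MA}
 \rho_t(\gamma(t))J(t)=\rho_0(x),
 \qquad
 J(t):=e^{\psi(x)-\psi(\gamma(t))}\det\mathcal J(t).
\end{equation}

Set $a(t):=\exp\int_0^tU_{11}$.
Then $a''/a=-\sum_{j>1}U_{1j}^2\le0$, so $a$ is concave.
Put $H:=\sum_{j>1}U_{jj}$, $\xi:=(\psi\circ\gamma)'$, and
$y:=(\log(J/a))'=H-\xi$.
The Riccati equation and \eqref{eq:ricN} give
\begin{equation*}
 y'\le-\frac{H^2}{n-1}+\frac{\xi^2}{n-N}+\kappa\ell^2
 \le\frac{y^2}{1-N}+\kappa\ell^2.
\end{equation*}
The second step is the Cauchy--Schwarz inequality for $\xi=H-y$, with
$n-N=(n-1)+(1-N)$.
Let $b:=1/(1-N)\ge1$ and $z:=(a/J)^b$.
Then $z''+b\kappa\ell^2z\ge0$.
Assume $\sqrt{b\kappa}\,r<\pi$ and put $L_0:=L(\sqrt{b\kappa}\,r)$.
Comparison with the solution of the corresponding equation having the same
boundary values yields
\begin{equation*}
 z(t)\le L_0\bigl((1-t)z(0)+tz(1)\bigr).
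\end{equation*}

By \eqref{eq:MA}, $\rho_t(\gamma(t))=\rho_0(x)z(t)^{1/b}/a(t)$, and this is at
most $B$ for $t=0,1$.
Using the concavity of $a$ and the subadditivity of $x\mapsto x^{1/b}$, we
obtain
\begin{align*}
 \rho_t(\gamma(t))
 &\le L_0B\,
 \frac{\bigl((1-t)a(0)^b+ta(1)^b\bigr)^{1/b}}{(1-t)a(0)+ta(1)}\\
 &\le L_0B\,
 \frac{(1-t)^{1-N}a(0)+t^{1-N}a(1)}{(1-t)a(0)+ta(1)}
 \le L_0B\min\{t,1-t\}^{-N}.
\end{align*}
The last factor has integral $2^N/(1-N)$ over $[0,1]$.
\end{proof}

\section{Collars for sets of finite perimeter}\label{sec:collar}

In this section, assume that $(X,\dd,\mm)$ has property $\mathrm I(\kappa,c)$,
and set
\begin{equation*}
 \Theta(s):=c\,L(\sqrt{3\kappa}\,s)
 \qquad(s>0,\ \sqrt{3\kappa}\,s<\pi).
\end{equation*}
We first bound the mass that can cross a boundary in steps of length at most
$s$.
An optimal coupling between the marginals of such a transport may contain long
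steps, so property $\mathrm I(\kappa,c)$ cannot be applied to them directly.
A partial transport problem removes this difficulty.

\begin{lemma}\label{lem:crossing}
Let $E$ have finite measure and finite perimeter.
Let $\sigma$ be a finite measure on $X\times X$ with bounded support,
concentrated on $\{\dd\le s\}$, whose marginals satisfy $\alpha\le\mm|_E$ and
$\beta\le\mm|_{X\setminus E}$.
Then
\begin{equation}\label{eq:crossing}
 \sigma(X\times X)\le\Theta(s)\,s\Per(E).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\sigma\ne0$.
Put $r:=\sqrt3\,s$.
Let $\mathcal K$ be the set of nonnegative measures on $X\times X$ whose
marginals are at most $\alpha$ and $\beta$, respectively.
It is bounded, tight, and weakly closed, hence weakly compact.
Its elements are supported in a fixed bounded set, so
\begin{equation*}
 \mathcal V(\nu):=\int(r^2-\dd^2)\,d\nu
\end{equation*}
attains its maximum $\mathcal V_*$ on $\mathcal K$.
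Testing with $\sigma$ gives
\begin{equation}\label{eq:value-lower}
 \mathcal V_*\ge2s^2\sigma(X\times X)>0.
\end{equation}

Let $Q>0$ be the mass of a maximizer, and let $Q\mu_0$ and $Q\mu_1$ be its
marginals.
Then $\mu_0,\mu_1\le Q^{-1}\mm$.
If $\nu$ is any optimal coupling of $\mu_0$ and $\mu_1$, then
$Q\nu\in\mathcal K$ and $\mathcal V(Q\nu)\ge\mathcal V_*$.
Thus $Q\nu$ is again a maximizer.
It is concentrated on $\{\dd\le r\}$, since otherwise its restriction to that
set would have a larger value.
Property $\mathrm I(\kappa,c)$ therefore provides a geodesic with
\begin{equation}\label{eq:compression}
 Q\int_0^1\mu_t\,dt\le\Theta(s)\,\mm.
\end{equation}

By Lisini's theorem~\cite{Lis07}, there is a probability measure $\Pi$ on
constant-speed geodesics $\gamma:[0,1]\to X$ such that $\gamma_t$ has law
$\mu_t$ for every $t$, and the law of $(\gamma_0,\gamma_1)$ is an optimal
coupling.
For $\Pi$-almost every $\gamma$ we have $\gamma_0\in E$ and
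$\gamma_1\notin E$, so its length $\ell$ is positive.
Since $\ell(3s^2-\ell^2)\le2s^3$ for all $\ell>0$,
\begin{equation}\label{eq:value-upper}
 \mathcal V_*=Q\int(r^2-\ell^2)\,d\Pi\le2s^3Q\int\frac{d\Pi}{\ell}.
\end{equation}

Choose Lipschitz functions $f_j$ that converge to $\chi_E$ in $L^1$ and almost
everywhere, with $\int\lip f_j\,d\mm\to\Per(E)$.
Along each geodesic of positive length,
\begin{equation*}
 \frac{|f_j(\gamma_1)-f_j(\gamma_0)|}{\ell}\le\int_0^1\lip f_j(\gamma_t)\,dt.
\end{equation*}
The numerator tends to $1$ for $\Pi$-almost every $\gamma$, because $\mu_0$
and $\mu_1$ are absolutely continuous.
Fatou's lemma and \eqref{eq:compression} give
$Q\int\ell^{-1}d\Pi\le\Theta(s)\Per(E)$.
Together with \eqref{eq:value-lower} and \eqref{eq:value-upper}, this proves
\eqref{eq:crossing}.
\end{proof}

Duality converts the bound on transported mass into a separating collar.

\begin{proposition}\label{prop:collar}
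Let $\mm(E)<\infty$, $p>\Per(E)$, and $s>0$ with $\sqrt{3\kappa}\,s<\pi$.
There is a bounded Borel set $A\subset E$ such that
\begin{equation}\label{eq:collar}
 \mm(A^s\setminus A)\le\mm(E\setminus A)+\mm(A^s\setminus E)
 \le\Theta(s)\,s\,p.
\end{equation}
\end{proposition}

\begin{proof}
The first inequality holds for every $A\subset E$.
Fix a small $\delta>0$.
Choose a compact set $F\subset E$ with $\mm(E\setminus F)<\delta$.
The set $F^s\setminus E$ is bounded, so it contains a compact set $G$ whose
complement in it has measure less than $\delta$.
Partition $F$ and $G$ into finitely many Borel cells $F_i$ and $G_j$ of
diameter at most $\delta$.
Join $F_i$ to $G_j$ by an edge when $\dd(F_i,G_j)<s$.

The max-flow min-cut theorem for this finite bipartite graph gives numbers
$x_{ij}\ge0$, supported on edges, and a family $\mathcal C$ of cells that
contains an endpoint of every edge, such that
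\begin{equation*}
 \sum_jx_{ij}\le\mm(F_i),\qquad
 \sum_ix_{ij}\le\mm(G_j),\qquad
 \sum_{i,j}x_{ij}=\sum_{C\in\mathcal C}\mm(C).
\end{equation*}
The measure
\begin{equation*}
 \sigma:=\sum_{x_{ij}>0}x_{ij}\,
 \frac{\mm|_{F_i}}{\mm(F_i)}\otimes\frac{\mm|_{G_j}}{\mm(G_j)}
\end{equation*}
satisfies the hypotheses of Lemma~\ref{lem:crossing} with $s+2\delta$ in place
of $s$.

Let $A$ be the union of the cells $F_i\notin\mathcal C$.
A cell $G_j$ that meets $A^s$ is joined to one of these cells, and so belongs
to $\mathcal C$.
Consequently,
\begin{align*}
 \mm(E\setminus A)+\mm(A^s\setminus E)
 &\le2\delta+\sum_{C\in\mathcal C}\mm(C)\\
 &\le2\delta+\Theta(s+2\delta)(s+2\delta)\Per(E).
\end{align*}
For sufficiently small $\delta$, the right-hand side is less than
$\Theta(s)sp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collar}]
Combine Lemma~\ref{lem:CD} with Proposition~\ref{prop:collar}.
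\end{proof}

\section{Eigenvalue estimates}\label{sec:eigenvalues}

In the first two subsections we continue to assume property
$\mathrm I(\kappa,c)$.
Since $1/\sin1<5/4$,
\begin{equation}\label{eq:Theta-bound}
 \Theta(s)\le\tfrac54c
 \qquad\text{if }s\le(3\kappa)^{-1/2}.
\end{equation}
When $\kappa=0$, the restriction on $s$ is void.
We use the following standard properties of the minimal weak upper gradient
\cite{AGS14}.
If $f$ is Lipschitz, then $|Df|\le\lip f$.
It is local, it obeys the chain rule, and it vanishes almost everywhere on
$f^{-1}(Z)$ whenever $Z\subset\R$ is a Lebesgue null set.

\subsection{Buser's inequality}

A single collar suffices for the spectral gap.

\begin{proposition}\label{prop:gap}
If $\mm(X)<\infty$, then $\lambda_1\le\max\{10c^2h^2,\,7c\sqrt\kappa\,h\}$.
\end{proposition}

\begin{proof}
We may assume $h<\infty$.
Let $h'>h$, and choose $E$ with $0<v:=\mm(E)\le\mm(X)/2$ and $\Per(E)<h'v$.
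Put
\begin{equation}\label{eq:choice}
 s:=\min\left\{\frac2{5ch'},\frac1{\sqrt{3\kappa}}\right\},
 \qquad
 \eta:=\Theta(s)sh'\le\frac12.
\end{equation}
Proposition~\ref{prop:collar} with $p=h'v$ gives $A\subset E$ such that
$a:=\mm(E\setminus A)$ and $b:=\mm(A^s\setminus E)$ satisfy $a+b\le\eta v$.
In particular,
\begin{equation}\label{eq:two-sides}
 \mm(A)\ge v-a\ge\frac v2,
 \qquad
 \mm(X\setminus A^s)\ge v-b\ge\frac v2.
\end{equation}
The function $f:=(1-\dd(\cdot,A)/s)_+$ satisfies
$\int|Df|^2d\mm\le\eta v/s^2$.
For every constant $z$,
\begin{equation*}
 \int(f-z)^2\,d\mm\ge(v-a)(1-z)^2+(v-b)z^2
 \ge\left(\frac1{v-a}+\frac1{v-b}\right)^{-1}\ge\frac v3.
\end{equation*}
The last step uses $a+b\le v/2$ and convexity.
Testing $\lambda_1$ with the span of $1$ and $f$ gives
\begin{equation*}
 \lambda_1\le\frac{3\eta}{s^2}
 \le\frac{15}4ch'\max\left\{\frac52ch',\sqrt{3\kappa}\right\}.
\end{equation*}
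Now let $h'\downarrow h$.
\end{proof}

The collars of disjoint sets may overlap.
For $t>0$ and a bounded Borel set $S$, let $\partial_tS$ be the open set of
points $x$ for which the open ball $B_t(x)$ meets both $S$ and $X\setminus S$.
The next lemma removes all overlaps without loss.

\begin{lemma}\label{lem:uncross}
Let $E_0,\dots,E_k$ be disjoint Borel sets of finite measure, and put
$\mathcal F_i(S):=\mm(\partial_tS)+\mm(S\mathbin\triangle E_i)$.
For any bounded Borel sets $S_0,\dots,S_k$, there are disjoint Borel sets
$S_i'\subset S_i$ with $\mathcal F_i(S_i')\le\mathcal F_i(S_i)$ for every $i$.
\end{lemma}

\begin{proof}
We claim that, for $i\ne j$ and bounded Borel sets $S,T$,
\begin{equation}\label{eq:posimodular}
 \mathcal F_i(S\setminus T)+\mathcal F_j(T\setminus S)
 \le\mathcal F_i(S)+\mathcal F_j(T).
\end{equation}
Say that a set splits a ball if both it and its complement meet the ball.
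If neither $S$ nor $T$ splits $B_t(x)$, then neither difference does.
If one of them, say $T$, does not split it, then the ball is contained in $T$
or disjoint from $T$, so one of the two differences misses the ball.
In all cases,
\begin{equation*}
 \chi_{\partial_t(S\setminus T)}+\chi_{\partial_t(T\setminus S)}
 \le\chi_{\partial_tS}+\chi_{\partial_tT}.
\end{equation*}
Removing $S\cap T$ from both sets changes the sum of the two remaining terms
by $2\int_{S\cap T}(\chi_{E_i}+\chi_{E_j}-1)\,d\mm\le0$.
This proves \eqref{eq:posimodular}.

It follows that $\mathcal F_i(S_i\setminus S_j)\le\mathcal F_i(S_i)$ or
$\mathcal F_j(S_j\setminus S_i)\le\mathcal F_j(S_j)$.
Make the corresponding replacement, and repeat for each pair of indices.
The sets only shrink, so a pair that has been made disjoint stays disjoint.
\end{proof}

\begin{proposition}\label{prop:multiway}
For every $k\ge0$, we have
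$\lambda_k\le\max\{100c^2h_k^2,\,35c\sqrt\kappa\,h_k\}$.
\end{proposition}

\begin{proof}
We may assume $h_k<\infty$.
Let $h'>h_k$, and choose disjoint sets $E_0,\dots,E_k$ of measures
$v_i\in(0,\infty)$ with $\Per(E_i)<h'v_i$.
This time put
\begin{equation*}
 s:=\min\left\{\frac1{5ch'},\frac1{\sqrt{3\kappa}}\right\},
 \qquad t:=\frac s2,
 \qquad\eta:=\Theta(s)sh'\le\frac14.
\end{equation*}
Let $A_i\subset E_i$ be given by Proposition~\ref{prop:collar} with
$p=h'v_i$, and set $S_i:=A_i^t$.
Both $\partial_tS_i$ and $S_i\mathbin\triangle E_i$ are contained in
$(E_i\setminus A_i)\cup(A_i^s\setminus E_i)$.
Hence Lemma~\ref{lem:uncross} gives disjoint bounded sets $S_i'$ with
$\mathcal F_i(S_i')\le2\eta v_i$.

Define $f_i:=\min\{1,\dd(\cdot,X\setminus S_i')/t\}$.
This function vanishes outside $S_i'$ and equals $1$ on
$S_i'\setminus\partial_tS_i'$.
Therefore
\begin{equation*}
 \int|Df_i|^2\,d\mm\le\frac{8\eta v_i}{s^2},
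 \qquad
 \int f_i^2\,d\mm\ge v_i-\mathcal F_i(S_i')\ge\frac{v_i}2.
\end{equation*}
Since the $S_i'$ are disjoint, locality shows that both integrals are additive
on linear combinations of the $f_i$.
Thus
\begin{equation*}
 \lambda_k\le\frac{16\eta}{s^2}\le20ch'\max\{5ch',\sqrt{3\kappa}\},
\end{equation*}
and we let $h'\downarrow h_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:buser}]
By Lemma~\ref{lem:CD}, Propositions~\ref{prop:gap} and~\ref{prop:multiway}
apply with $c=1$.
\end{proof}

\subsection{Growth of the higher eigenvalues}

The collar of an almost optimal Cheeger set has small total measure, while the
definition of $h$ prevents any of its cross-sections from being small.
It therefore behaves like an interval, and it carries test functions of every
frequency.

\begin{proposition}\label{prop:tower}
If $h>0$, then $\sqrt{\lambda_k}\le(2k+1)\,c\max\{10ch,\,7\sqrt\kappa\}$ for
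every $k\ge0$.
\end{proposition}

\begin{proof}
We may assume $h<\infty$.
Choose $h',E,v,s,\eta$, and $A$ as in the proof of
Proposition~\ref{prop:gap}.
These choices and \eqref{eq:two-sides} remain valid when $\mm(X)=\infty$.
Put $u:=\dd(\cdot,A)$ and $w(t):=\mm(\{u<t\})$ for $0<t\le s$.

Let $t\in(0,s)$ be a point where $w$ is differentiable.
The Lipschitz functions $\min\{1,(t+\delta-u)_+/\delta\}$, with
$\delta\downarrow0$, show that $\Per(\{u<t\})\le w'(t)$.
By \eqref{eq:two-sides}, the set $\{u<t\}$ and its complement both have
measure at least $v/2$.
Applying the definition of $h$ to the smaller one, and using
\eqref{eq:collar}, we obtain
\begin{equation}\label{eq:w}
 w'(t)\ge\frac{hv}2\quad\text{for almost every }t\in(0,s),
 \qquad
 \int_0^sw'(t)\,dt\le\eta v.
\end{equation}

Introduce the Lipschitz coordinate
\begin{equation*}
 y(t):=\int_0^{\min\{t,s\}}\frac{dt'}{w'(t')},
 \qquad Y:=y(s).
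\end{equation*}
The Cauchy--Schwarz inequality and \eqref{eq:w} give $Y\ge s^2/(\eta v)$.
Let $\varphi$ be a nonzero linear combination of the functions
$\cos((j+\frac12)\pi y/Y)$, $0\le j\le k$, and put $f:=\varphi(y(u))$.
Since $\varphi(Y)=0$, the function $f$ is Lipschitz with bounded support.

On $(0,s)$, the measure $u_\#\mm$ is the sum of $w'\,dt$ and a singular part.
The singular part is carried by a null set $Z$, and $|Df|=0$ almost everywhere
on $u^{-1}(Z)$.
Also $|Df|=0$ almost everywhere on $\{u=0\}\cup\{u\ge s\}$.
The chain rule and \eqref{eq:w} now give
\begin{align*}
 \int|Df|^2\,d\mm
 &\le\int_0^s\frac{\varphi'(y(t))^2}{w'(t)}\,dt
 =\int_0^Y(\varphi')^2\,dy,\\
 \int f^2\,d\mm
 &\ge\int_0^s\varphi(y(t))^2w'(t)\,dt
 \ge\left(\frac{hv}2\right)^2\int_0^Y\varphi^2\,dy.
\end{align*}
The cosines above are orthogonal on $[0,Y]$, as are their derivatives.
Hence
\begin{equation*}
 \sqrt{\lambda_k}\le\frac{(2k+1)\pi}{hvY}
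 \le\frac{(2k+1)\pi\eta}{hs^2}
 \le(2k+1)\frac{5\pi c}4\,\frac{h'}h
 \max\left\{\frac52ch',\sqrt{3\kappa}\right\}.
\end{equation*}
Let $h'\downarrow h$, and note that $25\pi/8<10$ and $5\sqrt3\,\pi/4<7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Combine Lemma~\ref{lem:CD} with Proposition~\ref{prop:tower}.
\end{proof}

\subsection{Optimality of the dimension range}

At $N=1$, the size of a spherical fiber can be adjusted to absorb almost all
the negative curvature created by a narrow dip in the measure.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
If $N<0$, then $\Ric_0\ge\Ric_N$.
The first assertion therefore follows from Lemma~\ref{lem:smooth} and
Propositions~\ref{prop:gap}, \ref{prop:multiway}, and~\ref{prop:tower}.

For the second assertion it suffices to take $N=1$, because $\Ric_N\ge\Ric_1$
when $1\le N<n$.
Fix $0<\beta\le\min\{\frac12,\frac\varepsilon8\}$.
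Choose a smooth function $W:\R/\mathbb Z\to[\beta,1]$ of period $1/2$ with the
following properties: $W(0)=\beta$; $W=1$ outside the two intervals of length
$\beta/2$ centered at $0$ and $1/2$; and $W''=0$ wherever $W'=0$.
The last property is obtained by joining the values $\beta$ and $1$ with
transitions that are flat at their endpoints and have nonzero derivative in
between.
Then
\begin{equation}\label{eq:W}
 \int_0^1W\,dx\ge\frac12,\qquad\int_0^1\frac{dx}W\le2.
\end{equation}
Put $y:=W'/W$.
For $\zeta,\delta>0$, define on $(\R/\mathbb Z)\times\mathbb S^{n-1}$
\begin{gather*}
 \phi:=-\tfrac14\log(y^2+\zeta^2),\qquad
 g:=dx^2+\delta^2e^{2\phi}g_{\mathbb S^{n-1}},\\
 \psi:=(n-1)\phi-\log W.
\end{gather*}
The measure $\mm$ is a constant multiple of $W\,dx\,dV_{\mathbb S^{n-1}}$.

The warped product formulas give
\begin{align*}
 \Ric_1(\partial_x,\partial_x)
 &=-(n-1)\bigl(\phi''+(\phi')^2\bigr)+\psi''+\frac{(\psi')^2}{n-1}\\
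 &=-y'-2\phi'y+\frac{y^2}{n-1}
 \ge-\frac{\zeta^2|y'|}{y^2+\zeta^2}.
\end{align*}
Since $y'=0$ wherever $y=0$, the last quotient decreases pointwise to zero as
$\zeta\downarrow0$.
By Dini's theorem, we may fix $\zeta$ so that it is at most $\varepsilon$
everywhere.
The mixed components of $\Ric_1$ vanish.
On unit vectors tangent to the sphere, $\Ric_1$ equals
$(n-2)\delta^{-2}e^{-2\phi}$ plus terms independent of $\delta$.
Thus $\Ric_1\ge-\varepsilon g$ for small $\delta$.

The set $(0,\frac12)\times\mathbb S^{n-1}$ has half of the total measure, so
\eqref{eq:W} gives $h\le8\beta\le\varepsilon$.
A function $f(x)$ with $\int fW\,dx=0$ vanishes somewhere, and hence
\begin{equation*}
 \int_0^1f^2W\,dx\le\left(\int_0^1|f'|\,dx\right)^2
 \le2\int_0^1(f')^2W\,dx.
\end{equation*}
Functions with zero mean on each sphere have Rayleigh quotient at least
$(n-1)\delta^{-2}\min e^{-2\phi}$.
By separation of variables, $\lambda_1\ge1/2$ for small $\delta$.
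This proves \eqref{eq:counter}.
\end{proof}

\section{Kaluza--Klein graviton masses}\label{sec:KK}

\begin{proof}[Proof of Corollary~\ref{cor:KK}]
Take $\psi=-(d+n-2)\mathcal A$ and $g=ds_n^2$.
By \cite[Section~2]{DDMT23a}, the Einstein equations imply
$\Ric_{2-d}=\Lambda g+\widetilde T$, where $\widetilde T$ is a combination of
components of the stress-energy tensor, and the reduced energy condition is
the inequality $\widetilde T\ge0$.
In the smooth case we therefore have $\Ric_0\ge\Ric_{2-d}\ge-\kappa g$.
By Lemma~\ref{lem:smooth} in this case, and by Lemma~\ref{lem:CD} in the
synthetic case, the internal space has property $\mathrm I(\kappa,1)$.
(Lemma~\ref{lem:smooth} also holds for $n=1$, where the term $H$ is absent.)
Proposition~\ref{prop:multiway} gives the first assertion.

Suppose that $m_*>0$.
The first assertion, with $k=1$ if $\mm$ is finite and $k=0$ otherwise, shows
that $h>0$.
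Cheeger's inequality $h\le2m_*$ holds on every metric measure space; see the
appendix of \cite{DM21}.
Inserting it in Proposition~\ref{prop:tower} proves \eqref{eq:KK}.
\end{proof}

\section{Gaussian isoperimetry}\label{sec:gauss}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
By Lemma~\ref{lem:CD}, the space has property $\mathrm I(0,1)$.
We may assume $\Per(E)<\infty$.
Let $p>\Per(E)$, and apply Proposition~\ref{prop:collar} with $s:=v/(4p)$.
The function $f:=(1-\dd(\cdot,A)/s)_+$ satisfies
\begin{equation*}
 \int f^2\,d\mm\ge\frac{3v}4,\qquad
 \mm(\{f\ne0\})\le\frac{5v}4,\qquad
 \int|Df|^2\,d\mm\le\frac{4p^2}v.
\end{equation*}
By Jensen's inequality, and since $\log\frac54\le\frac13\log\frac1v$ for
$v\le\frac12$,
\begin{equation*}
 \operatorname{Ent}_\mm(f^2)
 \ge\left(\int f^2\,d\mm\right)\log\frac1{\mm(\{f\ne0\})}
 \ge\frac{3v}4\log\frac4{5v}
 \ge\frac v2\log\frac1v.
\end{equation*}
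The logarithmic Sobolev inequality now gives
$16p^2\ge\varrho\,v^2\log(1/v)$.
Letting $p\downarrow\Per(E)$ proves \eqref{eq:gauss}.
\end{proof}

\end{document}
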